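\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MPW}{\mathrm{MPW}}
\newcommand{\ax}[1]{\textbf{#1}$^{\mathbf{X}}$}

\title{Balanced contributions and consistency\\ for games with externalities: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casajus et al.\ (2025, arXiv:2511.03145) characterize the value of
Macho-Stadler et al.\ (2007, J.~Econ.\ Theory 135, 339--356) for games with
externalities in three ways: by balanced contributions, by Sobolev's
consistency, and by Hart and Mas-Colell's consistency. We give a short,
self-contained proof of all three characterizations. The two consistency
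theorems follow from a single formula: in either reduced game, an overpayment
to the departing player is borne equally by the remaining players. The proof
also shows that the characterization by Sobolev's consistency does not need
efficiency.
\end{abstract}

\section{Introduction}

The Shapley value \citep{Sh53} divides the worth of a cooperative game with
transferable utility (TU game) among its players. It is singled out by the way
its payoffs respond when a player leaves, be it through balanced contributions
\citep{My80} or through consistency \citep{So75,HM89}. In a game with
externalities (TUX game), the worth of a coalition also depends on how the other
players are organized \citep{TL63}. \citet{CFH25}, henceforth CFH, carry the
three characterizations over to such games. Each of them leads to the
\emph{MPW solution} of \citet{Fe96} and \citet{MPW07}.

\subsection{A simpler proof of the characterizations of the MPW solution}

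We prove the three main results of CFH, their Theorems~4, 8, and~9, directly
from the definitions. The proof of CFH expands games in a basis of scaled Dirac
games, and it takes balanced contributions and both consistency properties of
the Shapley value from the literature. For Hart and Mas-Colell (HM) consistency,
it then shows that reduction commutes with restriction, passes from removing one
player to removing sets of players, derives efficiency, and finally compares
two-player reduced games.

None of this is needed here. Suppose that a departing player is paid $d$ more
than her MPW payoff. We show that in either reduced game, the MPW payoff of each
of the $n-1$ remaining players is its original amount less $d/(n-1)$
(Lemma~\ref{lem:error}). The case $d=0$ is consistency of the MPW solution. For
any other consistent and standard solution, the deviations from the MPW payoffs
in a smallest counterexample must satisfy $d_i=-d_j/(n-1)$ for all $i\neq j$,
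which forces them to vanish. Thus, one computation for each reduced game settles
existence and uniqueness together.

\subsection{Relation to the literature}

\subsubsection{Potentials and consistency}

The potential, its relation to the Shapley value (Lemma~\ref{lem:pot}), and its
use in verifying HM consistency are due to \citet{HM89}. \citet{Dr02} studies
Sobolev's reduced game by means of potentials. For TU games, \citet{YD02} show
that standardness and linear consistency, a notion that includes Sobolev's,
imply efficiency and uniqueness. The uniqueness argument for balanced
contributions is that of \citet{My80}. We borrow these ideas, but prove
everything that we need of them. Our contribution is to base both consistency
theorems for TUX games on one formula.

\subsubsection{Subgames in the presence of externalities}

\citet{DEK10} introduce restriction operators for TUX games and develop
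potentials and HM consistency for them, with sets of players removed at once.
\citet{CFH24} identify the operator used below and relate it to the Chinese
restaurant process \citep[see][]{Pi06}. Our Lemma~\ref{lem:avg} and the formula
in its proof appear in CFH, who derive them through Dirac games. We read them off
the recursion for that process. \citet{Hu26} studies balanced contributions in
networks with externalities, which leads to a different solution.

\subsection{Structure of the paper}

Section~\ref{sec:def} fixes the notation and states two preparatory lemmas.
Section~\ref{sec:bc} deals with balanced contributions and
Section~\ref{sec:cons} with consistency. Section~\ref{sec:end} concludes. All
proofs are in the appendix.

\section{Basic definitions and notation}\label{sec:def}

Player sets $N$ are subsets of a finite universe $\mathbf U$ with at least two
members.\footnote{In a one-player universe, standardness and consistency are
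vacuous, so the characterization by HM consistency needs this assumption. The two
characterizations of CFH that include efficiency are trivial in that case.} We
write $n,s,b$ for the sizes of $N,S,B$, and we drop the braces in $S\cup\{j\}$
and $S\setminus\{j\}$.

\subsection{Games without externalities and the Shapley value}

A \textbf{TU game} on $N$ is a map $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. Its
\textbf{Shapley value} is
\begin{equation}\label{eq:sh}
\Sh_j(v)=\frac1n\sum_{S\subseteq N\setminus j}\binom{n-1}{s}^{-1}
\bigl(v(S\cup j)-v(S)\bigr),\qquad j\in N.
\end{equation}
We call $P:2^N\to\mathbb R$ a \textbf{potential} of $v$ if
\begin{equation}\label{eq:pot}
v(S)=\sum_{k\in S}\bigl(P(S)-P(S\setminus k)\bigr)
\qquad\text{for all }S\subseteq N.
\end{equation}
We do not normalize $P(\emptyset)$.

\begin{lemma}[Hart and Mas-Colell, 1989]\label{lem:pot}
Every TU game $v$ on $N$ has a potential. Every potential $P$ of $v$ satisfies
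$\Sh_j(v)=P(N)-P(N\setminus j)$ for all $j\in N$.
\end{lemma}

\subsection{Games with externalities and the MPW solution}

Let $\Pi(N)$ be the set of partitions of $N$, with
$\Pi(\emptyset)=\{\emptyset\}$. Deleting the players in $T$ from a partition
$\pi$ gives $\pi_{-T}$. Putting a new player $j$ into the block $B\in\pi$ gives
$\pi_{+j\leadsto B}$, and adding her as a singleton gives
$\pi_{+j\leadsto\emptyset}$.

A \textbf{TUX game} $w$ on $N$ assigns a real number $w(S,\pi)$ to each
$S\subseteq N$ and $\pi\in\Pi(N\setminus S)$, with $w(\emptyset,\pi)=0$. These
games form the set $\mathbb W(N)$. A \textbf{solution} $\varphi$ assigns a vector
$\varphi(w)\in\mathbb R^N$ to each $w\in\mathbb W(N)$, $N\subseteq\mathbf U$.

\subsubsection{The MPW solution}

The cycles of a uniformly random permutation of $N$ form the partition $\pi$ with
probability
\[
p^\star_N(\pi)=\frac{1}{n!}\prod_{B\in\pi}(b-1)!.
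\]
The \textbf{average game} $\bar v_w$ of $w\in\mathbb W(N)$ and the
\textbf{MPW solution} are given by
\[
\bar v_w(S)=\sum_{\pi\in\Pi(N\setminus S)}p^\star_{N\setminus S}(\pi)\,w(S,\pi)
\qquad\text{and}\qquad \MPW(w)=\Sh(\bar v_w).
\]

\subsubsection{Subgames for TUX games}

For $w\in\mathbb W(N)$ and $j\in N$, the \textbf{subgame}
$w_{-j}\in\mathbb W(N\setminus j)$ of \citet{CFH24} is
\begin{equation}\label{eq:sub}
w_{-j}(S,\pi)=\frac{1}{n-s}\Bigl(w(S,\pi_{+j\leadsto\emptyset})
+\sum_{B\in\pi}b\,w(S,\pi_{+j\leadsto B})\Bigr).
\end{equation}
Removing the players in $T$ one after another gives $w_{-T}$. We write $w|_S$ for
$w_{-(N\setminus S)}$.

\begin{lemma}\label{lem:avg}
For $w\in\mathbb W(N)$ and $T\subseteq N$, the game $w_{-T}$ does not depend on
the order of removal, and $\bar v_{w_{-T}}(S)=\bar v_w(S)$ for all
$S\subseteq N\setminus T$.
\end{lemma}

By this lemma, a potential $P$ of $\bar v_w$, restricted to the subsets of $S$, is
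a potential of the average game of $w|_S$. Lemma~\ref{lem:pot} therefore yields
\begin{equation}\label{eq:grad}
\MPW_j(w|_S)=P(S)-P(S\setminus j)\qquad\text{for all }j\in S\subseteq N.
\end{equation}

\section{Balanced contributions}\label{sec:bc}

The first characterization combines two axioms. All axioms in this paper are
required for every $N\subseteq\mathbf U$ and every $w\in\mathbb W(N)$.

\medskip\noindent\emph{Efficiency}, \ax{EF}.\quad
$\sum_{i\in N}\varphi_i(w)=w(N,\emptyset)$.

\medskip\noindent\emph{Balanced Contributions}, \ax{BC}.\quad
$\varphi_i(w)-\varphi_i(w_{-j})=\varphi_j(w)-\varphi_j(w_{-i})$ for distinct
$i,j\in N$.

\begin{theorem}[CFH, Theorem 4]\label{thm:bc}
A solution satisfies \ax{EF} and \ax{BC} if and only if it is the MPW solution.
\end{theorem}

\section{Consistency}\label{sec:cons}

Consistency asks that the remaining players keep their payoffs when one player is
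paid off and leaves. It is combined with the usual rule for two players.

\medskip\noindent\emph{2-Standardness}, \ax{2S}.\quad
If $N=\{i,j\}$ with $i\neq j$, then
\[
\varphi_i(w)=\tfrac12\bigl(w(N,\emptyset)+w(\{i\},\{\{j\}\})-w(\{j\},\{\{i\}\})\bigr).
\]

\subsection{Sobolev consistency and HM consistency for TUX games}

Let $\varphi$ be a solution, $w\in\mathbb W(N)$, $n\ge2$, and $j\in N$. CFH define
two \textbf{reduced games} on $N\setminus j$:
\begin{align}
w_{-j}^{So,\varphi}(S,\pi)&=\frac{s}{n-1}\bigl(w(S\cup j,\pi)-\varphi_j(w)\bigr)
+\Bigl(1-\frac{s}{n-1}\Bigr)w_{-j}(S,\pi),\label{eq:so}\\
w_{-j}^{HM,\varphi}(S,\pi)&=w(S\cup j,\pi)-\varphi_j(w|_{S\cup j}).\label{eq:hm}
\end{align}
These formulas apply to nonempty $S$. As in every TUX game, the empty coalition
has worth zero.

\medskip\noindent\emph{Sobolev Consistency}, \ax{SC}.\quad
$\varphi_i(w)=\varphi_i(w_{-j}^{So,\varphi})$ for distinct $i,j\in N$.

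\medskip\noindent\emph{HM Consistency}, \ax{HMC}.\quad
$\varphi_i(w)=\varphi_i(w_{-j}^{HM,\varphi})$ for distinct $i,j\in N$.

\subsection{Two characterizations from one formula}

\begin{theorem}\label{thm:so}
A solution satisfies \ax{2S} and \ax{SC} if and only if it is the MPW solution.
\end{theorem}

Theorem~8 of CFH lists \ax{EF} as a third axiom. It follows from
Theorem~\ref{thm:so}, because the MPW solution is efficient.

\begin{theorem}[CFH, Theorem 9]\label{thm:hm}
A solution satisfies \ax{2S} and \ax{HMC} if and only if it is the MPW solution.
\end{theorem}

Both theorems are consequences of the next lemma.

\begin{lemma}\label{lem:error}
Let $w\in\mathbb W(N)$ with $n\ge2$, and let $\varphi$ agree with $\MPW$ on all
games with fewer than $n$ players. Set $d=\varphi(w)-\MPW(w)$. For
$R\in\{So,HM\}$ and distinct $i,j\in N$,
\begin{equation}\label{eq:error}
\MPW_i\bigl(w_{-j}^{R,\varphi}\bigr)=\MPW_i(w)-\frac{d_j}{n-1}.
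\end{equation}
\end{lemma}

\begin{example}
CFH consider a public goods game on $\{1,2,3\}$, which they take from Maskin. A
singleton has worth $9$ if the other two players cooperate and $0$ otherwise. The
coalitions $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and $\{1,2,3\}$ have worths $12$,
$13$, $14$, and $24$. The MPW payoffs are $(7.5,\,8,\,8.5)$. Let player~1 leave
with $7.5+d_1$. The worths of $\{2\}$, $\{3\}$, and $\{2,3\}$ are then
$4.5-d_1/2$, $5-d_1/2$, and $16.5-d_1$ in the Sobolev reduced game. They are $6$,
$6.5$, and $16.5-d_1$ in the HM reduced game. In both games, players 2 and 3
receive $8-d_1/2$ and $8.5-d_1/2$.
\end{example}

Lemma~\ref{lem:error} also completes a step in the uniqueness proof of CFH for
Sobolev consistency. That proof uses $\MPW_i(w_{-j}^{So,\varphi})=\MPW_i(w)$, but
consistency of the MPW solution gives this equality only for the game reduced
with respect to $\MPW$. By \eqref{eq:error}, the equality is equivalent to
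$d_j=0$, which is what has to be shown. We obtain $d_j=0$ by letting $i$ and $j$
each depart in turn.

\section{Concluding remarks}\label{sec:end}

The proofs use two facts about $p^\star$: each $p^\star_N$ is a strictly positive
probability distribution, and the subgames satisfy \eqref{eq:cond} below. Take any
other family of strictly positive distributions on partitions, and use it to
define both the average game and, through \eqref{eq:cond}, the subgames. Then the
three theorems hold, with the same proofs, for the Shapley value of that average
game. Hence, it is the choice of the subgames \eqref{eq:sub} that makes the axioms
select the MPW solution.

CFH also show that, for arbitrary solutions, HM consistency is equivalent to its
version for the removal of sets of players (their Proposition~10). We neither use
nor reprove this equivalence.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:pot}}

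Starting from any $P(\emptyset)$, equation \eqref{eq:pot} can be solved for $P(S)$
recursively in $s$. So a potential exists.

Let $P$ be any potential of $v$, fix $j\in N$, and set $g(S)=P(S\cup j)-P(S)$ for
$S\subseteq N\setminus j$. Subtracting \eqref{eq:pot} for $S$ from \eqref{eq:pot}
for $S\cup j$ gives
\begin{equation}\label{eq:marg}
v(S\cup j)-v(S)=(s+1)\,g(S)-\sum_{k\in S}g(S\setminus k).
\end{equation}
Let $g_s$ be the mean of $g$ over the $s$-element subsets of $N\setminus j$, and
let $g_{-1}=0$. By symmetry, the mean of \eqref{eq:marg} over these subsets is
$(s+1)g_s-s\,g_{s-1}$. Thus, \eqref{eq:sh} telescopes:
\[
\Sh_j(v)=\frac1n\sum_{s=0}^{n-1}\bigl((s+1)g_s-s\,g_{s-1}\bigr)
=g_{n-1}=P(N)-P(N\setminus j).\eqno\square
\]

\subsection{Proof of Lemma~\ref{lem:avg}}

Let $j\in N\setminus S$ and $\pi\in\Pi(N\setminus(S\cup j))$. By the formula for
$p^\star$, the ratio
$p^\star_{N\setminus S}(\tau)/p^\star_{N\setminus(S\cup j)}(\pi)$ is $1/(n-s)$ for
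$\tau=\pi_{+j\leadsto\emptyset}$ and $b/(n-s)$ for $\tau=\pi_{+j\leadsto B}$. These
are the weights in \eqref{eq:sub}. Hence, \eqref{eq:sub} is the case $T=\{j\}$ of
\begin{equation}\label{eq:cond}
p^\star_{N\setminus(S\cup T)}(\pi)\,w_{-T}(S,\pi)
=\sum_{\tau\in\Pi(N\setminus S):\,\tau_{-T}=\pi}p^\star_{N\setminus S}(\tau)\,w(S,\tau).
\end{equation}
Iterating this case gives \eqref{eq:cond} for every $T\subseteq N\setminus S$ and
every order of removal. Since $p^\star>0$, the order does not affect $w_{-T}$.
Summing \eqref{eq:cond} over $\pi$ gives $\bar v_{w_{-T}}(S)=\bar v_w(S)$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bc}}

\emph{Existence:} Let $P$ be a potential of $\bar v_w$. By \eqref{eq:grad},
efficiency is \eqref{eq:pot} for $S=N$. Also by \eqref{eq:grad},
\[
\MPW_i(w)-\MPW_i(w_{-j})
=P(N)-P(N\setminus i)-P(N\setminus j)+P(N\setminus\{i,j\}),
\]
which is symmetric in $i$ and $j$.

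\emph{Uniqueness:} Let $\varphi$ satisfy \ax{EF} and \ax{BC}, and assume inductively
that $\varphi=\MPW$ on games with fewer than $n\ge1$ players. For
$w\in\mathbb W(N)$, set $d=\varphi(w)-\MPW(w)$. Both solutions satisfy \ax{BC}, so
all $d_i$ are equal. Both satisfy \ax{EF}, so the $d_i$ sum to zero. Hence, $d=0$.
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:error}}

Let $v=\bar v_w$, let $P$ be a potential of $v$, and let $M=N\setminus j$. For
$S\subseteq M$, set $g(S)=P(S\cup j)-P(S)$. By \eqref{eq:grad},
$g(S)=\MPW_j(w|_{S\cup j})$. In particular, the payment $x=\varphi_j(w)$ equals
$g(M)+d_j$.

Let $u$ be the average game of $w_{-j}^{R,\varphi}$. The average that defines
$u(S)$ runs over $\Pi(M\setminus S)=\Pi(N\setminus(S\cup j))$. It therefore turns
$w(S\cup j,\pi)$ into $v(S\cup j)$. It turns $w_{-j}(S,\pi)$ into $v(S)$ by
Lemma~\ref{lem:avg}, and it leaves the payments to $j$ unchanged, as they do not
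depend on $\pi$. For each $R$, we exhibit a potential $Q$ of $u$ with
\begin{equation}\label{eq:goal}
Q(M)-Q(M\setminus i)=P(N)-P(N\setminus i)-\frac{d_j}{n-1}.
\end{equation}
By Lemma~\ref{lem:pot}, this is \eqref{eq:error}.

\emph{The case $R=HM$:} Since $\varphi=\MPW$ on smaller games, \eqref{eq:hm} and
\eqref{eq:pot} give
\[
u(S)=v(S\cup j)-g(S)=\sum_{k\in S}\bigl(P(S\cup j)-P((S\setminus k)\cup j)\bigr)
\qquad\text{for }S\subsetneq M.
\]
The worth $u(M)$ is given by the same expression less $d_j$. Set
\[
Q(S)=P(S\cup j)\quad\text{for }S\subsetneq M,\qquad Q(M)=P(N)-\frac{d_j}{n-1}.
\]
The number $Q(M)$ enters \eqref{eq:pot} only for $S=M$, where it occurs $n-1$ times.
So $Q$ is a potential of $u$, and it satisfies \eqref{eq:goal}.

\emph{The case $R=So$:} By \eqref{eq:so},
$u(S)=v(S)+\frac{s}{n-1}\bigl(v(S\cup j)-v(S)-x\bigr)$. Set
\[
Q(S)=P(S)+\frac{s+1}{n-1}\bigl(g(S)-x\bigr)\qquad\text{for }S\subseteq M.
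\]
By \eqref{eq:pot} and then \eqref{eq:marg},
\[
\sum_{k\in S}\bigl(Q(S)-Q(S\setminus k)\bigr)
=v(S)+\frac{s}{n-1}\Bigl((s+1)\,g(S)-\sum_{k\in S}g(S\setminus k)-x\Bigr)=u(S).
\]
So $Q$ is a potential of $u$. Its values at $M\setminus i$ and $M$, which have
$n-2$ and $n-1$ members, are
\[
Q(M\setminus i)=P(N\setminus i)-x
\qquad\text{and}\qquad
Q(M)=P(N)-x+\frac{g(M)-x}{n-1}.
\]
Since $g(M)-x=-d_j$, this gives \eqref{eq:goal}. \hfill$\square$

\subsection{Proof of Theorems~\ref{thm:so} and~\ref{thm:hm}}

Let $R=So$ for Theorem~\ref{thm:so} and $R=HM$ for Theorem~\ref{thm:hm}.

\emph{Existence:} With two players, a nonempty coalition faces only one partition of
the outsiders, so \ax{2S} is \eqref{eq:sh} for $n=2$. Consistency is
Lemma~\ref{lem:error} with $\varphi=\MPW$, for which $d=0$.

\emph{Uniqueness:} Let $\varphi$ satisfy \ax{2S} and be consistent with respect to
the reduction $R$. We prove $\varphi=\MPW$ by induction on $n$.

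\emph{Induction basis:} The case $n=2$ is \ax{2S}. For $n=1$, consider the game on
$\{i\}$ with worth $a$. Choose $j\neq i$, and let $w$ be the game on $\{i,j\}$ in
which $\{i\}$ and $\{i,j\}$ have worth $a$ and $\{j\}$ has worth $0$. By \ax{2S},
$\varphi_i(w)=a$ and $\varphi_j(w)=0$. Hence, $w_{-j}^{R,\varphi}$ is the given
one-player game. By consistency, $\varphi$ pays $a$ in that game, as does $\MPW$.

\emph{Induction step:} Let $w\in\mathbb W(N)$ with $n\ge3$, assume that
$\varphi=\MPW$ on smaller games, and set $d=\varphi(w)-\MPW(w)$. For distinct
$i,j\in N$, consistency, the induction hypothesis, and Lemma~\ref{lem:error} give
\[
\varphi_i(w)=\varphi_i\bigl(w_{-j}^{R,\varphi}\bigr)
=\MPW_i\bigl(w_{-j}^{R,\varphi}\bigr)=\MPW_i(w)-\frac{d_j}{n-1}.
\]
Thus, $d_i=-d_j/(n-1)$. Exchanging $i$ and $j$ gives $d_j=-d_i/(n-1)$, so that
$d_i=d_i/(n-1)^2$. Since $n\ge3$, we have $d_i=0$ for all $i\in N$. \hfill$\square$

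\end{document}
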